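\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Codegrees and centralisers]{Codegrees of characters and centralisers\\ of elements in finite groups}
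\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of K.~Harada predicts that the product of the centraliser orders
of a finite group, one for each conjugacy class, divides the product of the
codegrees of its irreducible characters. We prove the corresponding inequality
for every finite group. We prove the divisibility for all nilpotent and
supersolvable groups, and more generally for all groups with a Sylow tower and
all abelian-by-metanilpotent groups. For an arbitrary finite group, we show
that it can fail at a prime $p$ only if some irreducible character vanishes
identically modulo~$p$.
\end{abstract}

\maketitle

\section{Introduction}

The codegree $|G|/\chi(1)$ of an irreducible character $\chi$ of a finite group
$G$ is an integer, and it restricts the elements on which $\chi$ can be
non-zero. By a theorem of Brauer and Nesbitt, every prime dividing the order of
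such an element divides the codegree. T.~Wilde \cite{Wi} conjectured that the
order itself does. Malle, Navarro and Tiep \cite{MNT} reduced his conjecture to
nearly simple groups and verified it for many of them.

Since the character table is non-singular, Wilde's statement implies that
$\prod o(g)$, taken over class representatives, divides
$\prod_\chi |G|/\chi(1)$. This paper asks whether the element orders can be
replaced here by the much larger centraliser orders. This cannot be done one
character at a time: a group with $|\mathbf Z(G)|>|G:G'|$ has no bijection
$g\mapsto\chi$ from classes to characters under which $|\bC_G(g)|$ divides
$|G|/\chi(1)$. For the full products, it is a conjecture of K.~Harada
\cite{Ha}, often called his Conjecture~II. Write $\Cl(G)$ for the set of
conjugacy classes of $G$, choose $g_K\in K$ for each $K\in\Cl(G)$, and set
$$\cC(G)=\prod_{K\in\Cl(G)}|\bC_G(g_K)|,\qquad
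  \cD(G)=\prod_{\chi\in\Irr(G)}\frac{|G|}{\chi(1)}.$$

\begin{conjA}[Harada]
 For every finite group $G$, the number
 $$h(G)=\frac{\cD(G)}{\cC(G)}
   =\frac{\prod_{K\in\Cl(G)}|K|}{\prod_{\chi\in\Irr(G)}\chi(1)}$$
 is an integer.
\end{conjA}

The conjecture has been verified for particular families, notably the symmetric
groups by Hida \cite{Hi} and the general linear and unitary groups by Sugimoto
\cite{Su}. Abe and Chigira \cite{AC} reformulated it in terms of Gram
determinants. To our knowledge it was open even for $p$-groups. For these it
amounts to the inequality $h(G)\ge1$, and our first result is that this
inequality always holds.

\begin{thmB}
 Let $G$ be a finite group with $k$ conjugacy classes. Then
 $$\prod_{\chi\in\Irr(G)}\chi(1)\ \le\ \Bigl(\frac{|G|}{k}\Bigr)^{k/2}
   \le\ \prod_{K\in\Cl(G)}|K|.$$
 In particular $h(G)\ge1$, with equality only if $G$ is abelian.
\end{thmB}

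The left inequality is immediate. The right one comes from the symmetry of the
set of commuting pairs. To obtain divisibility beyond nilpotent groups, we
split $h(G)$ into factors that are powers of a single prime, and prove a
relative form of Theorem~B for each factor. Recall that a group is
\emph{metanilpotent} if it has a nilpotent normal subgroup with nilpotent
quotient.

\begin{thmC}
 Conjecture~A holds for the finite group $G$ in each of the following cases:
 \begin{enumerate}[\rm(1)]
  \item $G$ has an abelian normal subgroup with metanilpotent quotient; or
  \item $G$ has a Sylow tower.
 \end{enumerate}
 In particular it holds for all nilpotent groups, all supersolvable groups, and
 all solvable groups of derived length at most three.
\end{thmC}

For a positive rational number $x$, let $x_p$ denote its $p$-part. We say that
Conjecture~A \emph{holds at $p$} if $h(G)_p\ge1$. For arbitrary groups, the
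only possible obstruction comes from zeros of characters modulo~$p$. Let
$e_p(\chi)$ be the largest power of $p$ dividing all $p$-modular decomposition
numbers $d_{\chi\varphi}$ of $\chi$. Then $e_p(\chi)>1$ exactly when all values
of $\chi$ lie in a fixed prime ideal above $p$.

\begin{thmD}
 For every finite group $G$ and every prime $p$,
 $$h(G)_p\prod_{\chi\in\Irr(G)}e_p(\chi)\ \ge\ 1.$$
 In particular, Conjecture~A holds at $p$ if no irreducible character of $G$
 vanishes identically modulo~$p$.
\end{thmD}

This gives a one-line proof of Hida's theorem, and it covers finite reductive
groups with connected centre in good characteristic at all good non-defining
primes (Corollary~\ref{cor:cases}). The proofs of Theorems B, C and D do not
use the classification of finite simple groups.

We do not prove Conjecture~A in general, or even for all solvable groups.
Remark~\ref{rem:limit} explains one difficulty. Nor do our results bear on the
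conjectures of \cite{Wi} for individual characters.
\medskip

Section~\ref{sec:pairs} contains the basic inequality and the proof of
Theorem~B. Metanilpotent groups are treated in Section~\ref{sec:meta}. In
Section~\ref{sec:red} we give two reductions and deduce Theorem~C. Theorem~D
and its consequences are proved in Section~\ref{sec:zeros}.

\section{Commuting Pairs}   \label{sec:pairs}

Our notation follows \cite{Is}. If a group $A$ acts on a set containing
$\omega$, we write $A_\omega$ for the stabiliser and $\omega^A$ for the orbit.
Two standard facts are used throughout. First, if $f$ is an $A$-invariant
function on a finite $A$-set $\Omega$, then
\begin{equation}   \label{eq:orb}
 \sum_{\omega\in\Omega/A}f(\omega)
 =\frac1{|A|}\sum_{t\in A}\ \sum_{\omega^t=\omega}f(\omega).
\end{equation}
Second, let $Y$ be a normal $\pi$-subgroup of $X$. By the Schur--Zassenhaus
theorem, the classes of $\pi'$-elements of $X$ correspond bijectively to those
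of $X/Y$, and $\bC_X(g)$ maps onto $\bC_{X/Y}(gY)$ for every $\pi'$-element
$g$. We refer to this as \emph{coprime lifting}.

The following lemma expresses the non-negativity of Shannon's mutual
information.

\begin{lem}   \label{lem:info}
 Let $Y,Y'$ be finite sets and $\emptyset\ne X\subseteq Y\times Y'$. Let $a(x)$
 and $b(y)$ be the numbers of pairs in $X$ with first entry $x$, respectively
 with second entry $y$. Then
 $$\sum_{(x,y)\in X}\bigl(\log a(x)+\log b(y)\bigr)\le|X|\log|X|.$$
\end{lem}

\begin{proof}
We have $\sum_X a(x)b(y)\le\sum_{Y\times Y'}a(x)b(y)=|X|^2$. So the arithmetic
mean of $a(x)b(y)$ over $X$ is at most $|X|$, and hence so is the geometric
mean.
\end{proof}

Now let a group of order prime to $|N|$ act on the finite group $N$, and let
$s,t$ be commuting elements of the acting group. Define
$$\delta(N;s,t)=\sum_\theta\log\frac{|N|}{\theta(1)},\qquad
  \gamma(N;s,t)=\sum_u\log|\bC_N(s)\cap\bC_N(u)|.$$
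Here $\theta$ runs over the irreducible characters of $N$ fixed by $s$ and $t$,
and $u$ runs over representatives of the $t$-invariant classes of $\bC_N(s)$.
Note that $\delta$ is symmetric in $s$ and $t$, while $\gamma$ in general is
not.

\begin{prop}   \label{prop:key}
 Let $w$ be the number of irreducible characters of $N$ fixed by $s$ and $t$.
 Then
 $$\gamma(N;s,t)+\gamma(N;t,s)\ \le\ w\log(w|N|)\ \le\ 2\delta(N;s,t).$$
\end{prop}

\begin{proof}
The squares of the degrees of the $w$ fixed characters add up to at most $|N|$.
Their geometric mean is therefore at most $|N|/w$, which gives the second
inequality.

For the first, work in $N\rtimes\langle s,t\rangle$ and let $X$ be the set of
commuting pairs in $Ns\times Nt$. By coprime lifting, every element of $Ns$ is
$N$-conjugate to some $us$ with $u\in\bC_N(s)$. The element $u$ is unique up to
$\bC_N(s)$-conjugacy, and $\bC_N(us)=\bC_N(s)\cap\bC_N(u)$.

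An element $x\in Ns$ commutes with some element of $Nt$ if and only if its
$N$-class is $t$-invariant. In that case it commutes with exactly $|\bC_N(x)|$
of them. Thus each $t$-invariant class of $\bC_N(s)$ accounts for exactly $|N|$
pairs in $X$. By Glauberman's results \cite[Cor.~13.10, Thm~13.1]{Is}, the
number of these classes is $|\Cl(\bC_N(\langle s,t\rangle))|=w$. Hence, in the
notation of Lemma~\ref{lem:info},
$$|X|=w|N|\qquad\text{and}\qquad\sum_{(x,y)\in X}\log a(x)=|N|\,\gamma(N;s,t).$$
In the same way $\sum_X\log b(y)=|N|\,\gamma(N;t,s)$. Now apply
Lemma~\ref{lem:info}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $N=G$ and $s=t=1$ in Proposition~\ref{prop:key}. This gives
$\cC(G)\le(k|G|)^{k/2}\le\cD(G)$, which is equivalent to the stated
inequalities. Equality on the right forces all character degrees to be equal,
so $G$ is then abelian.
\end{proof}

\section{Metanilpotent groups}   \label{sec:meta}

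\begin{thm}   \label{thm:meta}
 Let $p$ be a prime, $N=\bO_p(G)$ and $W=\bO_{p'}(G)$. Suppose that $G/NW$ is
 the direct product of a $p$-group and a $p'$-group. Then Conjecture~A holds
 for $G$ at~$p$.
\end{thm}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup and $L$ a Hall $p'$-subgroup of $G$. Put
$E=L/W$ and $\bar P=P/N$. With the obvious identifications,
$$G/W=P\rtimes E,\qquad G/N=L\rtimes\bar P,\qquad G/NW=E\times\bar P.$$
In particular $E$ normalises every subgroup $Q$ with $N\le Q\le P$. The letter
$Q$ will always denote such a subgroup.

The group $E\times\bar P$ acts on $\Irr(W)$ and on the set of $W$-classes
contained in $L$. As its two factors have coprime orders, the stabiliser of any
point $\omega$ has the form $E_\omega\times P_\omega/N$ with
$N\le P_\omega\le P$. We view $s\in E$ as a coset of $W$ in $L$, and let
$\cK_s$ be the set of $W$-classes in that coset. For commuting $s,t\in E$
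define
$$n_Q(s,t)=|\{K\in\cK_s\mid K^t=K,\ P_K=Q\}|.$$
All sums over $(s,t)$ below run over the commuting pairs in $E$.
\smallskip

(1) We first show that
\begin{equation}   \label{eq:C}
 \log\cC(G)_p=\frac1{|E|}\sum_{(s,t)}\sum_Q
   \frac{n_Q(s,t)}{|P:Q|}\,\gamma(Q;s,t).
\end{equation}
By coprime lifting, the $p$-regular classes of $G$ correspond to those of
$G/N$, and so to the orbits of $E\times\bar P$ on $\bigcup_s\cK_s$. Let
$y\in K\in\cK_s$ and $Q=P_K$. The image of $\bC_G(y)$ in $G/W$ is the
stabiliser of $K$ in $\bC_{G/W}(s)=\bC_P(s)\rtimes\bC_E(s)$. The coset $s$
embeds in $G/N$, so this last group acts on $\cK_s$ through its image in
$E\times\bar P$. Therefore
$$\bC_G(y)/\bC_W(y)\cong\bC_Q(s)\rtimes E_K.$$
The classes of $G$ whose $p'$-part is conjugate to $y$ correspond to the
classes of $p$-elements of $\bC_G(y)$. By coprime lifting, they correspond to
the $E_K$-orbits on $\Cl(\bC_Q(s))$, and the class belonging to
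$u\in\bC_Q(s)$ has centraliser order with $p$-part $|\bC_Q(s)\cap\bC_Q(u)|$.
By \eqref{eq:orb}, these classes contribute
$$\frac1{|E_K|}\sum_{t\in E_K}\gamma(Q;s,t)$$
to $\log\cC(G)_p$. The orbit of $K$ has length $|E:E_K|\,|P:Q|$. Dividing by
this length and summing over all $K$ gives \eqref{eq:C}.
\smallskip

(2) Let $\theta\in\Irr(W)$, with central idempotent $e_\theta$. For $s\in E$,
let $A_s$ be the span of the class sums of the members of $\cK_s$. Thus $A_s$
is the space of $W$-fixed points in the span of the coset $s$. If $s$ does not
fix $\theta$, then $e_\theta A_s=0$. If $s$ fixes $\theta$, then the elements
of the coset $s$ induce inner automorphisms of the matrix algebra
$e_\theta\CC W$. In that case $e_\theta A_s$ is spanned by a single element
$a_s$, which is a unit of $e_\theta\CC L_\theta$.

For commuting $s,t\in E_\theta$, the element $t$ acts on $e_\theta A_s$ as
conjugation by $a_t$. So it acts by a root of unity $\alpha_\theta(s,t)$ of
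order prime to $p$, where
$$a_t^{-1}a_sa_t=\alpha_\theta(s,t)\,a_s .$$
This shows that $\alpha_\theta(t,s)=\overline{\alpha_\theta(s,t)}$. If
$L_1/W=E_1\le E_\theta$, then the centre of $e_\theta\CC L_1$ is the space of
$E_1$-fixed points in $\bigoplus_{s\in E_1}e_\theta A_s$. Taking traces, we
obtain the well-known formula
\begin{equation}   \label{eq:count}
 |\Irr(L_1|\theta)|=\frac1{|E_1|}\sum_{(s,t)\in E_1\times E_1}
 \alpha_\theta(s,t).
\end{equation}
\smallskip

(3) For commuting $s,t\in E$ put $m_Q(s,t)=\sum_\theta\alpha_\theta(s,t)$,
where $\theta$ runs over the irreducible characters of $W$ that are fixed by
$s$ and $t$ and have $P_\theta=Q$. We claim that
\begin{equation}   \label{eq:D}
 \log\cD(G)_p=\frac1{|E|}\sum_{(s,t)}\sum_Q
   \frac{m_Q(s,t)}{|P:Q|}\,\delta(Q;s,t).
\end{equation}
Fix $\theta\in\Irr(W)$ and let $Q=P_\theta$, so that
$G_\theta/W=Q\rtimes E_\theta$. The canonical extension $\hat\theta$ of
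$\theta$ to $WQ$ is $G_\theta$-invariant. By Gallagher's theorem, the
irreducible characters of $WQ$ over $\theta$ are the $\hat\theta\beta$ with
$\beta\in\Irr(Q)$.

Let $T$ be the stabiliser of $\beta$ in $G_\theta$, and write
$T/W=Q\rtimes E_1$. By coprimeness $\beta$ extends to $T/W$, so
$|\Irr(T|\hat\theta\beta)|=|\Irr(T|\hat\theta)|$ by \cite[Thm~6.16]{Is}. We
have $T=WQ(T\cap L)$ and $WQ\cap L=W$, and $\hat\theta$ restricts to $\theta$.
Hence restriction is a bijection from $\Irr(T|\hat\theta)$ to
$\Irr(T\cap L|\theta)$ by \cite[Cor.~4.2]{Is84}.

By the Clifford correspondence, the irreducible characters of $G$ are thus
partitioned by the orbits of pairs $(\theta,\beta)$. The number belonging to
$(\theta,\beta)$ is given by \eqref{eq:count}, and each of them has codegree
with $p$-part $|Q|/\beta(1)$. The orbit of $(\theta,\beta)$ has length
$|P:Q|\,|E:E_1|$. Dividing by this length and summing over all pairs gives
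\eqref{eq:D}.
\smallskip

(4) Next we prove that $m_Q(s,t)=n_Q(s,t)$. By downward induction on $Q$, it is
enough to show that
\begin{equation}   \label{eq:marks}
 \sum_{\theta\text{ fixed by }s,\,t,\,Q}\alpha_\theta(s,t)
 =|\{K\in\cK_s\mid K\text{ is fixed by $t$ and $Q$}\}|.
\end{equation}
Let $\cO$ be the localisation of $\ZZ[e^{2\pi i/|G|}]$ at a prime above $p$,
with residue field $F$. The idempotents $e_\theta$ lie in $\cO W$. Let $M$ be
the reduction to $F$ of the $\cO$-span of the class sums in $A_s$. It is a
module for $\langle t\rangle\times\bar P$.

Consider the Brauer quotient $M(Q/N)$, that is, the space of $Q/N$-fixed points
modulo relative traces from proper subgroups. For any basis of $M$ that is
permuted by $Q/N$, the fixed basis vectors map to a basis of $M(Q/N)$. Using
the basis of class sums, we see that the Brauer character of $M(Q/N)$ takes at
$t$ the value on the right of \eqref{eq:marks}.

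On the other hand, $M$ is the direct sum of the lines $e_\theta M$, with
$\theta$ fixed by $s$. These lines are permuted by $\bar P$. The stabiliser in
$\bar P$ of a line acts trivially on it, being a $p$-group. So we can choose a
second basis permuted by $\bar P$, with one vector on each line. In this basis
$t$ acts monomially on $M(Q/N)$, and its Brauer character value is the
left-hand side of \eqref{eq:marks}.
\smallskip

(5) By (4), the number $m_Q(s,t)=n_Q(s,t)$ is real and non-negative. By (2),
$m_Q(t,s)=\overline{m_Q(s,t)}$, so it is also symmetric in $s$ and $t$. We may
therefore symmetrise \eqref{eq:C} and subtract it from \eqref{eq:D}, obtaining
$$\log h(G)_p=\frac1{|E|}\sum_{(s,t)}\sum_Q\frac{n_Q(s,t)}{|P:Q|}
 \Bigl(\delta(Q;s,t)-\frac{\gamma(Q;s,t)+\gamma(Q;t,s)}2\Bigr).$$
Every term is non-negative by Proposition~\ref{prop:key}.
\end{proof}

\begin{cor}   \label{cor:meta}
 Conjecture~A holds for all metanilpotent groups. It holds at $p$ for every
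 finite group with a normal Sylow $p$-subgroup or a normal $p$-complement.
\end{cor}

\begin{proof}
The Fitting subgroup lies in $\bO_p(G)\bO_{p'}(G)$. So a metanilpotent group
satisfies the hypothesis of Theorem~\ref{thm:meta} for every $p$. In the other
two cases $G/\bO_p(G)\bO_{p'}(G)$ is a $p'$-group or a $p$-group.
\end{proof}

\section{Two reductions}   \label{sec:red}

A group acting on an abelian group $U$ has equally many orbits on $U$ and on
$\Irr(U)$, but the orbit lengths can differ. The next lemma controls the
difference.

\begin{lem}   \label{lem:rho}
 Let the finite group $A$ act on the finite abelian $p$-group $U$, and set
 $$\rho(A,U)=\prod_{\lambda\in\Irr(U)/A}|A_\lambda|\Big/\prod_{u\in U/A}|A_u|.$$
 Then $\rho(A,U)$ is an integral power of $p$, and
 $$\log\rho(A,U)\ \ge\ \frac1{|A|}\sum_{t\in A}|\bC_U(t)|
   \log\frac{|\bC_U(t)|}{|U|}.$$
\end{lem}

\begin{proof}
Let $k$ be the common number of orbits and write $\rho=\rho(A,U)$. Let $S$ be
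the $k\times k$ matrix with entries $S_{\lambda,u}=\sum_{x\in u^A}\lambda(x)$.
The orthogonality relations give
$$\sum_{\lambda\in\Irr(U)/A}|\lambda^A|\,S_{\lambda,u}\overline{S_{\lambda,u'}}
  =|U|\,|u^A|\,\delta_{u,u'}.$$
Hence $|U|^k\rho=|\det S|^2$ is an algebraic integer, and so an integer.
Exchanging the roles of $U$ and $\Irr(U)$ shows that $|U|^k\rho^{-1}$ is an
integer too. Thus $\rho$ is a power of $p$.

The orbit lengths on $\Irr(U)$ have geometric mean at most $|U|/k$, so
$$\sum_{\lambda\in\Irr(U)/A}\log|A_\lambda|\ \ge\ k\log(k|A|/|U|).$$
Apply Lemma~\ref{lem:info} to the set of the $k|A|$ pairs $(u,t)\in U\times A$
with $u^t=u$. After dividing by $|A|$, it yields
$$\sum_{u\in U/A}\log|A_u|\ \le\ k\log(k|A|)
  -\frac1{|A|}\sum_{t\in A}|\bC_U(t)|\log|\bC_U(t)|.$$
Now subtract, and use $k=\frac1{|A|}\sum_t|\bC_U(t)|$.
\end{proof}

\begin{thm}   \label{thm:split}
 Let $G=V\rtimes H$ with $V$ abelian. Then
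 $$h(G)=r\prod_{\lambda\in\Irr(V)/H}h(H_\lambda)$$
 for a positive integer $r$.
\end{thm}

\begin{proof}
We may assume that $V$ is a $p$-group. Indeed, if $V=V_p\times V_{p'}$, then
$G=V_p\rtimes(V_{p'}H)$, and the stabiliser of $\lambda\in\Irr(V_p)$ in
$V_{p'}H$ is $V_{p'}\rtimes H_\lambda$. So the general case follows by
induction on the number of primes dividing $|V|$.

The irreducible characters of $G$ correspond to pairs $(\lambda,\beta)$ with
$\lambda\in\Irr(V)/H$ and $\beta\in\Irr(H_\lambda)$, and have codegree
$|V|\,|H_\lambda|/\beta(1)$. With $k=|\Irr(G)|$, the number $r$ defined by the
statement is therefore
$$r=|V|^k\,\cC(G)^{-1}\prod_{\lambda\in\Irr(V)/H}\cC(H_\lambda).$$

Let $s$ run over class representatives of $H$. Put $U_s=V/[V,s]$, and let $k_s$
be the number of orbits of $\bC_H(s)$ on $U_s$. The classes of $G$ meeting $Vs$
correspond to these orbits, and the class belonging to $u\in U_s$ has
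centraliser order $|\bC_V(s)|\,|\bC_H(s)_u|$. The characters of $V$ fixed by
$s$ are the characters of $U_s$. Counting the orbits of $H$ on pairs
$(\lambda,s)$ with $s\in H_\lambda$ in two ways, we get
$$\prod_{\lambda\in\Irr(V)/H}\cC(H_\lambda)
 =\prod_s\ \prod_{\lambda\in\Irr(U_s)/\bC_H(s)}|\bC_H(s)_\lambda|.$$
Since $k=\sum_sk_s$ and $|V:\bC_V(s)|=|[V,s]|$, it follows that
$$r=\prod_s|[V,s]|^{k_s}\,\rho(\bC_H(s),U_s).$$
By Lemma~\ref{lem:rho} this is a power of $p$. It remains to show $r\ge1$.

For $t\in\bC_H(s)$ we have $|\bC_{U_s}(t)|=|V:[V,s][V,t]|$. Call this number
$w(s,t)$. It is symmetric in $s$ and $t$, and $k_s$ is its average over
$t\in\bC_H(s)$. Summing over all commuting pairs in $H$,
Lemma~\ref{lem:rho} gives
$$\log r\ \ge\ \frac1{|H|}\sum_{(s,t)}w(s,t)
   \log\frac{|[V,s]|^2}{|[V,s][V,t]|}.$$
By symmetry we may replace $|[V,s]|^2$ here by $|[V,s]|\,|[V,t]|$. Thus
$$\log r\ \ge\ \frac1{|H|}\sum_{(s,t)}w(s,t)\log|[V,s]\cap[V,t]|\ \ge\ 0.
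 \qedhere$$
\end{proof}

\begin{prop}   \label{prop:syl}
 Let $G=N\rtimes H$, where $N$ is a Sylow $p$-subgroup and $H$ is solvable.
 Then
 $$h(G)=r\prod_{\theta\in\Irr(N)/H}h(H_\theta)$$
 for a positive integer $r$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:meta}, $r=h(G)_p$ is an integer, so it suffices to
identify the $p'$-part of $h(G)$. Each $\theta\in\Irr(N)$ extends to its
stabiliser. By Gallagher's theorem and the Clifford correspondence,
$$\cD(G)_{p'}=\prod_{\theta\in\Irr(N)/H}\cD(H_\theta).$$
If $x\in K\in\Cl(N)$, then $\bC_G(x)/\bC_N(x)\cong H_K$. Sorting the classes of
$G$ by their $p$-parts and using coprime lifting, we find
$$\cC(G)_{p'}=\prod_{K\in\Cl(N)/H}\cC(H_K).$$
Finally, $\Irr(N)$ and $\Cl(N)$ are isomorphic $H$-sets by
\cite[Thm~13.24]{Is}.
\end{proof}

\begin{proof}[Proof of Theorem C]
In case (1), let $V$ be the smallest normal subgroup of $G$ with metanilpotent
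quotient. Then $V$ is abelian. The metanilpotent groups form a saturated
formation, and in a solvable group an abelian residual for a saturated
formation is complemented \cite[Satz~VI.7.15]{Hu}. So $G=V\rtimes H$ with $H$
metanilpotent. All subgroups of $H$ are metanilpotent, and we conclude by
Theorem~\ref{thm:split} and Corollary~\ref{cor:meta}.

In case (2), subgroups inherit a Sylow tower. So the claim follows from
Proposition~\ref{prop:syl} by induction on $|G|$.
\end{proof}

\begin{rem}   \label{rem:limit}
 The analogue of Conjecture~A for projective representations is false. For a
 non-degenerate cocycle on $C_p\times C_p$ there is one irreducible projective
 character, of codegree $p$, and one regular class, with centraliser order
 $p^2$. So a reduction by character triples cannot be applied to one character
 of a normal subgroup at a time. In Step (4) of the proof of
 Theorem~\ref{thm:meta} we summed over the characters of $W$ to obtain
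 non-negative weights. This used that $\bar P$ commutes with $E$, and we have
 no substitute for it in an arbitrary solvable group.
\end{rem}

\section{Zeros modulo $p$}   \label{sec:zeros}

The proof of Theorem~D uses a variant of the Dedekind--Frobenius group
determinant.

\begin{prop}   \label{prop:det}
 Let $t_g$, for $g\in G$, be independent indeterminates. Then the polynomial
 $$h(G)\prod_{\chi\in\Irr(G)}\Bigl(\sum_{g\in G}\chi(g)t_g\Bigr)$$
 has integer coefficients.
\end{prop}

\begin{proof}
Put $m=\sum_gt_gg$, and let $\hat K$ denote the class sum of $K\in\Cl(G)$. For
$K,K'\in\Cl(G)$, let $a_{K,K'}$ be the sum of the coefficients in $\hat Km$ of
the elements of $K'$. This is an integral linear form in the $t_g$. Since
$\hat K$ acts as a scalar in every irreducible representation,
$$\sum_{K'}a_{K,K'}\,\chi(g_{K'})=\chi(\hat Km)
  =|K|\,\chi(g_K)\,\frac{\chi(m)}{\chi(1)}.$$
With $X=(\chi(g_K))_{K,\chi}$ the character table, this says that
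$$(a_{K,K'})\,X=\diag(|K|)\,X\,\diag(\chi(m)/\chi(1)).$$
As $X$ is non-singular, $\det(a_{K,K'})=h(G)\prod_\chi\chi(m)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $v$ be a valuation above $p$ on the algebraic numbers, and use it to define
Brauer characters. By Proposition~\ref{prop:det} and Gauss's lemma,
$$v(h(G))+\sum_{\chi\in\Irr(G)}\min_{g\in G}v(\chi(g))\ \ge\ 0.$$
On $p$-regular elements, $\chi/e_p(\chi)$ is an integral combination of
irreducible Brauer characters, with some coefficient prime to $p$. The
irreducible Brauer characters remain linearly independent after reduction to
characteristic $p$ (see \cite[Ch.~1--2]{Na}). Hence
$v(\chi(g))=v(e_p(\chi))$ for some $p$-regular $g$, and the inequality follows.

If $e_p(\chi)>1$, then $v(\chi(g))>0$ for all $p$-regular $g$. The same then
holds for all $g\in G$, because $v(\chi(g)-\chi(g_{p'}))>0$. This gives the
last assertion.
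\end{proof}

We end with some cases to which Theorem~D applies. Part (1) for $\fS_n$ is
Hida's theorem, and we claim no novelty for Part (2), which also follows from
the theory of lower defect groups.

\begin{cor}   \label{cor:cases}
 Conjecture~A holds at $p$ for $G$ in each of the following cases:
 \begin{enumerate}[\rm(1)]
  \item $G=\fS_n$, or $G=A\wr\fS_n$ with $A$ abelian;
  \item $G$ has abelian Sylow $p$-subgroups; or
  \item $G=\bG^F$, where $\bG$ is a connected reductive group with connected
   centre in good characteristic, $F$ is the Frobenius map of an
   $\mathbb F_q$-structure, and $p$ is a good prime for $\bG$ not dividing~$q$.
 \end{enumerate}
\end{cor}

\begin{proof}
(1) By the Murnaghan--Nakayama rule, the character of $\fS_n$ labelled by
$\lambda$ takes the value $\pm1$ on permutations whose cycle lengths are the
diagonal hook lengths of $\lambda$. So Theorem~D applies to $\fS_n$ and to its
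Young subgroups. The wreath products are then covered by
Theorem~\ref{thm:split}.

(2) By Kessar and Malle \cite{KM}, using the classification of finite simple
groups, all irreducible characters in a block with abelian defect groups have
height zero. The degree of every Brauer character in a block of defect $d$ is
divisible by $|G|_p/p^d$. So a character of height zero has $e_p(\chi)=1$.

(3) Let $\chi\in\Irr(G)$. Let $u_1,\ldots,u_l$ represent the $G$-classes of
$F$-fixed elements in its unipotent support, and let $A(u_j)$ be the component
group of $\bC_\bG(u_j)$. The average value formula \cite{Ge,GM} states that
$$\sum_j|A(u_j):A(u_j)^F|\,\chi(u_j)=\pm\,q^{d}\,|A(u_1)|/n_\chi$$
for integers $d\ge0$ and $n_\chi\ge1$. As $\bG$ has connected centre, only bad
primes divide $|A(u_1)|$. Hence some $\chi(u_j)$ is non-zero modulo a prime
above $p$, and Theorem~D applies.
\end{proof}

\end{document}
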